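# Zero sets and one greedy step: a short proof that colouring compactness implies the ultrafilter lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rorabaugh, Tardif and Wehlau, extending a theorem of Läuchli, proved that if a finite structure with at least three elements primitively positively defines the relation ≠, then its compactness is equivalent over ZF to the ultrafilter lemma. We give a shorter, self-contained proof. The ultrafilter is the family of zero sets of the functions coloured 0, and its closure under intersection is one step of greedy colouring.

## 1. Introduction

We work in ZF. Structures are relational, with finitely many relations, each of finite arity. A *filter* on a set $I$ is a nonempty family of nonempty subsets of $I$, closed under finite intersections and supersets. It is an *ultrafilter* if it contains $X$ or $I\setminus X$ for every $X\subseteq I$. The *ultrafilter lemma* says that every filter extends to an ultrafilter.

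Fix a finite structure $\mathbb A$. A structure $\mathbb D$ of the same type is *finitely solvable* if each of its finite substructures has a homomorphism to $\mathbb A$. It suffices to consider induced substructures, and we do so throughout. We call $\mathbb A$ *compact* if every finitely solvable structure has a homomorphism to $\mathbb A$.

Write $n=\{0,\dots,n-1\}$ and $\mathbb K_n=(n;\neq)$. A homomorphism from a graph to $\mathbb K_n$ is a proper $n$-colouring. If $\mathbb A$ has universe $n$, then $\mathbb K_n$ is *primitively positively definable* from $\mathbb A$ when there is a structure $\mathbb B$, with elements $x,y$, such that

$$
\{(\varphi(x),\varphi(y)) : \varphi\colon\mathbb B\to\mathbb A\text{ is a homomorphism}\}=\{(a,b)\in n^2 : a\neq b\}. \tag{1}
$$

We prove the main theorem of Rorabaugh, Tardif and Wehlau [11, Corollary 4.2 and Proposition 4.3].

**Theorem.** *Let $n\ge3$, and let $\mathbb A$ be a structure with universe $n$ from which $\mathbb K_n$ is primitively positively definable. The following are equivalent.*

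- **(i)** *$\mathbb A$ is compact.*
- **(ii)** *A graph is $n$-colourable whenever all its finite subgraphs are.*
- **(iii)** *The ultrafilter lemma holds.*

The hypothesis includes $\mathbb A=\mathbb K_n$, with $\mathbb B$ a single edge.

### Previous work

Statement (ii) is the De Bruijn–Erdős theorem [3]. The difficulty of the Theorem lies in (ii)⇒(iii), first proved by Läuchli [9]; see also Halbeisen [6]. Cowen [2] approached it by adapting NP-completeness reductions.

The most direct complete proof I know is that of [11, Lemma 4.1]. It uses the correspondence between colourings of powers of $\mathbb K_n$ and ultrafilters, due to Greenwell and Lovász [5]; see also Komjáth and Totik [8]. Kátay, Tóth and Vidnyánszky [7] sketch the same proof, leaving the verification of the ultrafilter axioms as "a nice, nontrivial exercise".

More general results are now known. By [7], compactness of a finite structure is equivalent to the ultrafilter lemma exactly when the structure has no cyclic polymorphism. Bodor [1] extends the equivalence to promise templates with no Olšák polymorphism. Both papers build on Läuchli's theorem.

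### What is new

The statement is known, and the graph used below is that of [5, 11]. The contribution is the way the ultrafilter is extracted from a colouring.

In [7, 11] it is defined by the colours of characteristic functions. We use instead the zero sets of *all* functions coloured 0, an idea borrowed from the description of maximal ideals in rings of functions [4]. Intersections then come from the greedy rule "take the least unused colour". Closure under supersets needs no construction, and all $n\geq 3$ are treated at once.

Section 2 gives this argument. Section 3 supplies the two routine implications, and Section 4 compares the proofs. Section 5 gives a short proof of the companion result of [11] on structures of width one. No proof below relies on a cited result.

## 2. From colourings to ultrafilters

Write $\mathbf 1_X$ for the characteristic function of $X$.

**Proof of (ii)⇒(iii).** Let $\mathcal F$ be a filter on $I$. Form a graph on the functions $I\to n$ by joining $f$ and $g$ when

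$$\{i\in I: f(i)\ne g(i)\}\in\mathcal F .$$

In particular, functions that differ everywhere are adjacent. The sets belonging to the edges of a finite subgraph have a common point $i$, so $f\mapsto f(i)$ properly colours that subgraph. By (ii), the whole graph has a proper $n$-colouring $c$.

The constant functions are pairwise adjacent, so we may rename the colours to give the constant $k$ the colour $k$. Then

$$c(f)\in f(S)\qquad\text{for every }f\text{ and every }S\in\mathcal F, \tag{2}$$

since otherwise $f$ would be adjacent to the constant of its own colour. In particular, the colour of a function is one of its values. Put

$$\mathcal U=\{f^{-1}(0): c(f)=0\}.$$

**(a)** *Every member of $\mathcal U$ meets every member of $\mathcal F$.* This is (2).

**(b)** *$\mathcal U$ contains $X$ or $I\setminus X$, for each $X\subseteq I$.* The functions $\mathbf 1_X$ and $\mathbf 1_{I\setminus X}$ are adjacent and have colours in $\{0,1\}$, so one of them has colour 0.

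**(c)** *$\mathcal U$ is closed under intersection.* Let $X$ and $Y$ be the zero sets of functions $f$ and $g$ coloured 0. The function $p=\mathbf 1_X$ differs everywhere from $f$, so it has colour 1. Likewise $q=2\cdot\mathbf 1_Y$ differs everywhere from $g$, so it has colour 2. Define

$$h(i)=\min\bigl(\{0,1,2\}\setminus\{p(i),q(i)\}\bigr).$$

Then $h$ is adjacent to $p$ and $q$, so it has colour 0. It vanishes exactly where $p$ and $q$ are both nonzero, which is on $X\cap Y$.

By (b), a set that meets every member of $\mathcal U$ belongs to $\mathcal U$, because its complement cannot. This applies to each member of $\mathcal F$, by (a). It also applies to each superset of a member of $\mathcal U$, by (c) and because (a) gives $\varnothing\notin\mathcal U$. Hence $\mathcal U$ is an ultrafilter containing $\mathcal F$. ∎

**Remark.** The full description of the colourings follows at once: $c(f)$ is the unique $k$ with $f^{-1}(k)\in\mathcal U$. If $c(f)=0$, this is the definition of $\mathcal U$. If $c(f)=k\neq0$ and $X=f^{-1}(k)$, then $k\cdot\mathbf 1_{I\setminus X}$ is adjacent to $f$. It therefore has colour 0, and its zero set is $X$.

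## 3. The two routine implications

Both arguments are standard. The first is edge replacement, as in [7]. The second is the usual ultrafilter limit.

**Proof of (i)⇒(ii).** Let $G$ be a nonempty graph whose finite subgraphs are $n$-colourable, and take $\mathbb B,x,y$ as in (1). Note that $x\ne y$. Build a structure $\mathbb D$ from the vertices of $G$ by attaching a fresh copy of $\mathbb B$ to each ordered pair $(u,v)$ of adjacent vertices, with $x$ identified with $u$ and $y$ with $v$.

A finite substructure of $\mathbb D$ is covered by a finite subgraph of $G$ together with the copies attached to its edges. Colour that subgraph properly. By (1), the colouring extends to a homomorphism on each of these finitely many copies. So $\mathbb D$ is finitely solvable, and (i) gives a homomorphism $\mathbb D\to\mathbb A$. By (1) again, its restriction to the vertices of $G$ is a proper colouring. ∎

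**Proof of (iii)⇒(i).** Let $\mathbb D$ be finitely solvable, with universe $D$, and let $I$ be the set of all maps $D\to n$. For each relation symbol $R$ and each tuple $\bar d=(d_1,\dots,d_k)\in R(\mathbb D)$, put

$$S_{R,\bar d}=\{s\in I:(s(d_1),\dots,s(d_k))\in R(\mathbb A)\}.$$

Any finitely many of these sets have a common point: take a homomorphism on the elements involved and extend it by 0. By (iii), they all belong to some ultrafilter $\mathcal V$.

Since $n$ is finite, each $d\in D$ has a unique value $\varphi(d)\in n$ with $\{s:s(d)=\varphi(d)\}\in\mathcal V$. Finite intersections of members of $\mathcal V$ are nonempty, so each $S_{R,\bar d}$ contains a map that agrees with $\varphi$ on $d_1,\dots,d_k$. Thus $\varphi$ is a homomorphism. ∎

This proves the Theorem. No step makes more than finitely many choices at a time, so the proof is valid in ZF.

## 4. Comparison with earlier proofs

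The table compares the essential step, from a colouring to an ultrafilter, with the same step in [11].

| | [11, Lemma 4.1] | Section 2 |
|---|---|---|
| Preliminary reduction to three colours | yes | no |
| Construction for closure under supersets | yes, and its conclusion is reused for intersections | none |
| Auxiliary functions, other than constants and characteristic functions | five, given by two case tables with 13 entries | two, namely $2\cdot\mathbf 1_Y$ and $h$, with no table |
| Adjacencies checked for supersets and intersections, excluding those to constants | nine | four, each immediate from a definition |

The saving comes from the definition of $\mathcal U$. If membership is defined through characteristic functions, each closure property requires forcing the colour of one prescribed vertex, and a gadget is designed for that purpose. With zero sets, any function coloured 0 is a witness. The greedy rule supplies one automatically, because it returns 0 exactly when neither input is 0.

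A proof through NP-completeness reductions first derives the ultrafilter lemma from compactness for an intermediate problem, such as satisfiability. It then encodes that problem in graphs, and must check both that the gadgets force the constraints and that solutions extend over the gadgets. Section 2 has no intermediate problem and no extension check, since evaluation at a point colours each finite subgraph.

## 5. Structures of width one

The other result highlighted in the abstract of [11] is that the simplest structures are compact in ZF. It is independent of the Theorem, and it too has a short direct proof.

Let $\mathbb A$ be a finite structure with universe $A$. The structure $\mathcal P(\mathbb A)$ has as its elements the nonempty subsets of $A$. A tuple $(S_1,\dots,S_k)$ belongs to $R(\mathcal P(\mathbb A))$ when some subset of $R(\mathbb A)$ has coordinate projections $S_1,\dots,S_k$. One says that $\mathbb A$ has *width one* if there is a homomorphism $\mathcal P(\mathbb A)\to\mathbb A$.

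**Proposition** ([11, Section 3]). *Every finite structure of width one is compact.*

**Proof.** Let $\mathbb D$ be finitely solvable. For an element $d$ of $\mathbb D$, let $L(d)$ be the set of $a\in A$ such that every finite substructure containing $d$ has a homomorphism to $\mathbb A$ sending $d$ to $a$.

Each of the finitely many values outside $L(d)$ is excluded by some finite substructure containing $d$, and hence by every larger one. So for all sufficiently large finite substructures $\mathbb E$,

$$L(d)=\{\varphi(d):\varphi\colon\mathbb E\to\mathbb A\text{ is a homomorphism}\}. \tag{3}$$

In particular, $L(d)\ne\varnothing$.

Given $(d_1,\dots,d_k)\in R(\mathbb D)$, take one $\mathbb E$ that contains all the $d_j$ and satisfies (3) for each of them. The tuples $(\varphi(d_1),\dots,\varphi(d_k))$ then form a subset of $R(\mathbb A)$ with projections $L(d_1),\dots,L(d_k)$. Thus $L$ is a homomorphism $\mathbb D\to\mathcal P(\mathbb A)$. Compose it with a homomorphism $\mathcal P(\mathbb A)\to\mathbb A$. ∎

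This avoids both the filter powers of [11] and the iterated arc-consistency procedure of Li, Shah, Snodgrass, Thornton and Zhou [10]. The converse, that ZF proves compactness only for structures of width one, is treated in [10, 12].
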